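\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wc}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\begin{document}

\begin{center}
{\LARGE Sobolev traces on the real line with constants\\[2mm] independent of the order of smoothness}
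\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\hrule\medskip
\noindent{\bf Abstract}\medskip

We give a variational criterion for the restrictions of $W^m_p(\R)$ to an arbitrary subset of the line which uses $N+1$ consecutive points at a time. For large $N$ it determines the trace norm to within a factor $1+O(m\log m/N)$, uniformly in $m$ and $p$. We show that the threshold for constants independent of $m$ is $N=(4/\pi^2+o(1))\,m\log m$.
\medskip\hrule
\tableofcontents

\section{Introduction.}

This paper is about the size of the constants in trace theorems for Sobolev functions of one variable. Let $m\ge1$, $1\le p\le\infty$, and let $I$ be a closed interval, possibly unbounded. The space $W^m_p(I)$ consists of the real functions $F$ with locally absolutely continuous $F^{(m-1)}$ and with $F,\dots,F^{(m)}\in L_p(I)$. We fix positive weights $\lambda_0,\dots,\lambda_m$, on which none of our estimates will depend, and put
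\[
\|F\|_{W^m_p(I)}=\Big(\sum_{k=0}^m\lambda_k^p\,\|F^{(k)}\|^p_{L_p(I)}\Big)^{1/p}.
\]
For $p=\infty$ all such expressions are read as maxima. The {\it trace norm} of $f:E\to\R$, where $\emptyset\ne E\subset\R$, is
\[
\|f\|_{W^m_p(\R)|_E}=\inf\{\|F\|_{W^m_p(\R)}:F|_E=f\}.
\]

Shvartsman \cite[Theorem 1.2]{Sh1} proved that, for unit weights, $p>1$ and closed $E$ with $\#E>m$, the trace norm is equivalent to
\begin{equation}\label{SH}
\sup_{\{x_0<\dots<x_n\}\subset E,\ n\ge m}\Big(\sum_{k=0}^m\sum_{i=0}^{n-k}\min\{1,x_{i+m}-x_i\}\,|\Delta^kf[x_i,\dots,x_{i+k}]|^p\Big)^{1/p}.
\end{equation}
Here $\Delta^kf$ is the divided difference and $x_i=+\infty$ for $i>n$. Each term of \eqref{SH} involves at most $m+1$ consecutive points. The constants of equivalence depend on $m$, and this suggests the following

\begin{problem}\label{PR}
How many consecutive points must be examined at a time in order to find the trace norm up to a factor independent of $m$? Can this factor be made close to $1$?
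\end{problem}

To state the answer we need some notation. Let $X=\{x_0<\dots<x_n\}\subset E$, and set $x_i=-\infty$ for $i<0$ and $x_i=+\infty$ for $i>n$. Given $N\ge m$, we call the intervals $I_i=[x_i,x_{i+N}]\cap\R$, $-N\le i\le n$, the {\it windows} of $X$. Let
\[
\omega_i=\inf\{\|F\|_{W^m_p(I_i)}:F=f\text{ on }X\cap I_i\}.
\]
Thus $\omega_i$ is a norm of a vector of at most $N+1$ consecutive values of $f$. We put
\[
\Wc^{(N)}_{m,p}[f;X]=\Big(\frac1N\sum_{i=-N}^n\omega_i^p\Big)^{1/p},\qquad
\Wc^{(N)}_{m,p}(f:E)=\sup_{X\subset E\ \text{finite}}\Wc^{(N)}_{m,p}[f;X].
\]
For $N=m$ the windows are those of \eqref{SH}. Our main result is the following theorem.

\begin{theorem}\label{MAIN}
There are absolute constants $C_0$ and $C$ with the following property. Let
\[
\nu=\nu(m)=\Big\lceil\frac4{\pi^2}\,m\log m+C_0\,m\log\log(3m)\Big\rceil,
\]
let $N>\nu$, $1<p\le\infty$ and $E\subset\R$. A function $f:E\to\R$ extends to a function in $W^m_p(\R)$ if and only if $\Wc^{(N)}_{m,p}(f:E)<\infty$, and
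\begin{equation}\label{EQ}
\Wc^{(N)}_{m,p}(f:E)\le\|f\|_{W^m_p(\R)|_E}\le\Big(1+\frac{C\nu}{N-\nu}\Big)\,\Wc^{(N)}_{m,p}(f:E).
\end{equation}
For finite $E$ this also holds for $p=1$, and with $\Wc^{(N)}_{m,p}[f;E]$ in place of $\Wc^{(N)}_{m,p}(f:E)$.
\end{theorem}

The next theorem covers all $N\ge m$. It shows that the leading term of $\nu$, including the factor $4/\pi^2$, cannot be lowered. Let $\gamma_{m,p}(N)$ be the least $\gamma$ such that $\|f\|_{W^m_p(\R)|_E}\le\gamma\,\Wc^{(N)}_{m,p}(f:E)$ for all $E$ and $f$ (with $E$ finite if $p=1$).

\begin{theorem}\label{SHARP}
There are absolute constants $c,C>0$ such that for $N\ge m\ge2$ and $1\le p\le\infty$
\[
c\,m\,e^{-\pi^2N/(4m)}-C\log m\ \le\ \log\gamma_{m,p}(N)\ \le\ C\big(1+m\,e^{-\pi^2N/(4m)}\big)\log m .
\]
\end{theorem}

For instance, let $N=\lfloor t\cdot\frac4{\pi^2}m\log m\rfloor$ with $t$ fixed, and let $m\to\infty$. If $0<t<1$, then $\gamma_{m,p}(N)=\exp(m^{1-t+o(1)})$. If $t>1$, then $\gamma_{m,p}(N)$ stays bounded. For $p=\infty$ we obtain a finiteness principle of the classical type.

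\begin{corollary}\label{FP}
If $N>\nu(m)$, then for every $f:E\to\R$
\[
\|f\|_{W^m_\infty(\R)|_E}\le\Big(1+\frac{C\nu}{N-\nu}\Big)\sup_{S\subset E,\ \#S\le N+1}\|f|_S\|_{W^m_\infty(\R)|_S}.
\]
For $N\ge m\ge2$ the best constant in front of this supremum obeys both bounds of Theorem~\ref{SHARP}.
\end{corollary}

We now compare these results with earlier work. For the seminorm $\|F^{(m)}\|_{L_p(\R)}$, criteria based on $m+1$ points are due to Whitney \cite{W} and Favard \cite{Fav} ($p=\infty$), de Boor \cite{dB} (sequences) and Shvartsman \cite{Sh2}. Golomb \cite{Go} reduced arbitrary sets to finite ones. For $p=\infty$, Shvartsman \cite[Section 7]{Sh2} identified the best constant in the $(m+1)$-point finiteness principle with Favard's constant $K(m)$. By de Boor's estimates, $(\pi/2)^{m-1}<K(m)<(m-1)9^m$ for $m>2$. By duality, $K(m)$ is at most the $L_1$-condition number of the B-spline basis. Scherer and Shadrin \cite{SS} bounded this number by $m2^m$, and Zhong \cite{Zh} by $O(2^m\sqrt m\log m)$. No sharpening of such bounds can remove the exponential growth, which is inherent in the use of $m+1$ points.

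In $\R^n$, constants close to $1$ are available when whole jets are prescribed (Fefferman \cite{Fe}). They are not available when only values are prescribed: Fefferman and Klartag \cite{FK} showed that for $m=n=2$ the finiteness constant stays above $1+c$, however many points are used. See \cite{CFI} for upper bounds in $\R^n$. We know of no earlier criterion, based on a bounded number of points at a time, whose constants are independent of $m$.

Here is the plan of the proof. Local extensions are glued by cutoff functions. Two local extensions agree at the common data points, so a cutoff $\phi$ only has to multiply functions $F$ which vanish at these points. Main Lemma \ref{ML} produces, from $\nu(m)+1$ arbitrary points, a cutoff with $\|(\phi F)^{(k)}\|_{L_p}\le C\|F^{(k)}\|_{L_p}$ for all $k\le m$. It is assembled from analytic functions, so by Cauchy's formula the task is to estimate $F(x)/(z-x)$. The points $z$ for which a good estimate holds are located by an equilibrium problem. They fill a set of known hyperbolic area, and Ahlfors' distortion theorem turns this area into the constant $4/\pi^2$.

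Several tools are borrowed. The Cauchy--Green calculus is Dyn'kin's \cite{Dy}, and Lemma \ref{BAR} uses the similarity principle for generalized analytic functions \cite{Ve}. The averaging in Lemma \ref{FAR} is in the spirit of Levinson's $\log\log$ theorem. Our cutoffs are relatives of the fast decreasing polynomials of \cite{IT}, and slowly varying partitions of unity were used in \cite{Fe}.

\section{Multipliers of functions with prescribed zeros: main properties.}

Below $C,c,C_1,\dots$ are positive {\it absolute} constants, $dA$ is area measure, and a running complex variable is written $\zeta=x+\ii y$.

In this section and in Sections 3.2, 3.3 and 4.1, $X=\{x_0<\dots<x_n\}$ with $n\ge\max\{1,m-1\}$, and $I=[x_0,x_n]$. The letter $F$ stands for a real function in $W^m_p(I)$ {\it vanishing on $X$}. Also, $0\le k\le m$ and $g=F^{(k)}$.

\begin{definition}
Let $\phi$ be smooth on an interval $J\subset I$. By $[\phi]_J$ we denote the least constant such that
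\[
\|(\phi F)^{(k)}\|_{L_p(J)}\le[\phi]_J\,\|F^{(k)}\|_{L_p(I)}
\]
for all such $F$, all $k\le m$ and all $p\in[1,\infty]$. We write $[\phi]=[\phi]_I$.

A {\it switch} for $X$ is a real $\phi\in C^\infty(\R)$ with $\phi=0$ on $(-\infty,x_0]$ and $\phi=1$ on $[x_n,\infty)$. We put $A_m(n)=\sup_X\inf_\phi[\phi]$, where $\#X=n+1$ and $\phi$ runs over the switches for $X$.
\end{definition}

Clearly $A_m(n)\ge1$, and $A_m(n)$ does not increase with $n$.

\begin{mlemma}\label{ML}
{\rm(a)} If $C_0$ is large enough, then $A_m(\nu(m))\le C$.

{\rm(b)} If $m\ge2$ and $n\ge m-1$, then $\log A_m(n)\le C(1+me^{-\pi^2n/(4m)})\log m$.
\end{mlemma}

We will use the following elementary facts.
\smallskip

$(\bigstar1)$ The quantity $[\phi]_J$ is subadditive in $\phi$ and in $J$. We have $\sup_I|\phi|\le[\phi]$, and $[\phi\psi]_J\le[\phi]_J[\psi]$ for real $\psi$.
\smallskip

$(\bigstar2)$ Let $G_z(x)=F(x)/(z-x)$ and
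\[
Q(x,z)=\sum_{l=1}^k\frac{k!}{(k-l)!}\,\frac{F^{(k-l)}(x)}{(z-x)^l}.
\]
By Leibniz' rule
\begin{equation}\label{RES}
G_z^{(k)}(x)=\frac{g(x)+Q(x,z)}{z-x},\qquad Q(x,z)=k\,G_z^{(k-1)}(x).
\end{equation}
The $x$-derivative of $(z-x)^kQ(x,z)$ is $k(z-x)^{k-1}g(x)$. Hence
\begin{equation}\label{ODE}
Q(x,z)=\Big(\frac{z-s}{z-x}\Big)^kQ(s,z)+k\int_s^x\frac{(z-t)^{k-1}}{(z-x)^k}\,g(t)\,dt .
\end{equation}
If $|I|=1$, Rolle's theorem gives $|F^{(l)}|\le\|g\|_{L_1(I)}$ for $l<k$, so that
\begin{equation}\label{TRIV}
|Q(x,z)|\le\|g\|_{L_1(I)}\quad\text{whenever }\dist(z,I)\ge2m .
\end{equation}
For $k=0$ we have $Q=0$, and the estimates of $Q$ below are trivial.
\smallskip

$(\bigstar3)$ If $\Psi$ is a compactly supported Lipschitz function on $\C$, holomorphic near $J$, then the Cauchy--Green formula yields
\[
\|(\Psi F)^{(k)}\|_{L_p(J)}\le\frac1\pi\int_\C|\db\Psi(z)|\;\|G_z^{(k)}\|_{L_p(J)}\,dA(z).
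\]

$(\bigstar4)$ For $\tau\ge1$ and $|\im w|<\pi/2$ let $\Phi_\tau(w)=c_\tau\int_{-\infty}^we^{-\tau\cosh t}dt$, normalized by $\Phi_\tau(+\infty)=1$. Then $c_\tau\le e^{2\tau}$ and $1-\Phi_\tau(w)=\Phi_\tau(-w)$. Suppose that $\tau\cos(\im w)\ge\beta\ge1/2$. Integrating along a horizontal line, we get $|\Phi_\tau(w)|\le Ce^{2\tau}$ and
\[
|\Phi_\tau(w)|\le C\exp(2\tau-\beta\cosh(\re w))\quad\text{if }\re w\le0 .
\]

\section{The $N$-point extension criterion: auxiliary results.}

\subsection{The necessity part of the criterion.}

Almost every real number lies in exactly $N$ windows. So if $U\in W^m_p(\R)$ extends $f$, then
\[
\frac1N\sum_i\omega_i^p\le\frac1N\sum_i\|U\|^p_{W^m_p(I_i)}=\|U\|^p_{W^m_p(\R)}.
\]
This proves the left inequality in \eqref{EQ} for $p<\infty$. For $p=\infty$ it is obvious.\bx

\subsection{Estimates of the quotients $F(x)/(z-x)$.}

We start with a crude bound. Every lemma below has a mirror image under $x\mapsto-x$, which we use without comment.

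\begin{lemma}\label{CRUDE}
Let $J\subset B\subset I$ be intervals such that $\#(X\cap B)\ge m$ and $|J|\ge|B|/10>0$. Let $\psi$ be holomorphic, with $|\psi|\le\ve$, in the complex $|B|/10$-neighborhood of $J$. Then there is a real $\chi\in C^\infty(\R)$, equal to $0$ to the left of $J$ and to $1$ to the right of $J$, such that
\[
[\chi\psi]_J+[(1-\chi)\psi]_J\le C^m\ve .
\]
In particular, $A_m(n)\le C^m$.
\end{lemma}

\pf Convolve a step function with $m$ normalized indicator functions of intervals of length $|J|/(2m)$ and with a narrow smooth bump. This gives $\chi$ with $|\chi^{(l)}|\le(Cm/|J|)^l\le C^m\,l!\,|B|^{-l}$ for $l\le m$. By Cauchy's estimates, the $l$th derivatives of $\chi\psi$ and $(1-\chi)\psi$ on $J$ are at most $C^m\ve\,l!\,|B|^{-l}$.

For $1\le l\le k$ the function $F^{(k-l)}$ has $l$ zeros in $B$, and $|F^{(k-1)}|\le\|g\|_{L_1(B)}$ on $B$. The remainder formula for Lagrange interpolation gives $\|F^{(k-l)}\|_{L_p(B)}\le|B|^l\|g\|_{L_p(B)}/(l-1)!$. Now apply Leibniz' rule.\bx

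\begin{lemma}\label{ONE}
Let $k\ge1$, let $t_1<\dots<t_k$ be points of $X$, and let $d=t_1-\re z>0$. There is a probability measure $\varrho$ on $[t_1,t_k]$ such that
\begin{equation}\label{QV}
Q(x,z)=V(x)-\frac{\prod_{l}(z-t_l)}{(z-x)^k}\int V\,d\varrho,\qquad V(x)=k\int_{t_1}^x\frac{(z-t)^{k-1}}{(z-x)^k}\,g(t)\,dt .
\end{equation}
Furthermore, for $t_k\le x\le b\le x_n$,
\begin{equation}\label{HALF}
|Q(x,z)|\le\frac{2k\,\|g\|_{L_1[t_1,x]}}{|z-t_1|},\qquad\|G_z^{(k)}\|_{L_p[t_k,b]}\le\frac3d\,\|g\|_{L_p[t_1,b]} .
\end{equation}
\end{lemma}

\pf By the Hermite--Genocchi formula there is a probability measure $\varrho$ such that $(k-1)!\,\Delta^{k-1}u[t_1,\dots,t_k]=\int u^{(k-1)}d\varrho$ for all $u\in C^{k-1}$. Taking $u=G_z$ we get $\int Q(s,z)\,d\varrho(s)=0$. Taking $u(s)=1/(z-s)$ we get $\int(z-s)^{-k}d\varrho(s)=1/\prod(z-t_l)$. By \eqref{ODE}, $Q(x,z)-V(x)$ is a constant multiple of $(z-x)^{-k}$, and \eqref{QV} follows.

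The function $r(t)=|z-t|$ is increasing and convex on $[t_1,\infty)$, so $r'\ge d/r(t_1)$ there. Hence
\[
|V|\le k\|g\|_{L_1}/r(t_1)\qquad\text{and}\qquad|V|\le r(t_1)\|g\|_{L_\infty}/d .
\]
The first bound gives the first inequality in \eqref{HALF}. The second gives $|Q(x,z)|/r(x)\le2\|g\|_{L_\infty}/d$ for $x\ge t_k$. Next,
\[
k\,r(t)^{k-1}\int_t^\infty r(x)^{-k-1}dx\le1/d\qquad(t\ge t_1).
\]
Since $\prod r(t_l)\le r(t_1)r(t_k)^{k-1}$, each of the two terms in \eqref{QV}, divided by $r(x)$, has $L_1[t_k,b]$-norm at most $\|g\|_{L_1}/d$. The right side of \eqref{QV} is linear in $g$ and is defined for every $g$. So the Riesz--Thorin theorem and \eqref{RES} complete the proof.\bx

To reach points $z$ lying above $I$ we use potential theory. We call a function $u$ on $\C$ a {\it barrier} for $X$ if:
\begin{itemize}
\item $e^u:\C\to[0,\infty]$ is continuous, $u$ is superharmonic in $\C\setminus X$, and $u(\zeta)\ge\log|y|$;
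\item $u(\zeta)\ge\frac1m\log|\zeta-t|-O(1)$ near each $t\in X$, and $u(\zeta)\ge\log|\zeta|-O(1)$ near $\infty$.
\end{itemize}

\begin{lemma}\label{BAR}
Let $u$ be a barrier and $b\ge0$. Suppose that $\re z\in I$, $\im z\ne0$ and $u(z)\le\log|\im z|+b/m$. Then for all $s\in I$
\[
|Q(s,z)|\le Ck^3e^b\,\frac{|I|+|\im z|}{|\im z|^2}\,\|g\|_{L_1(I)} .
\]
\end{lemma}

\pf Normalize $I=[0,1]$ and $\|g\|_{L_1(I)}=1$, so that $|F^{(l)}|\le1$ for $l<k$. By \eqref{ODE} it suffices to treat $s=\re z$. The cases $k\le2$ are immediate, so let $j=k-2\ge1$. Continue $F$ beyond $I$ by its Taylor polynomials of degree $j$ at the endpoints, and put
\[
T(x+\ii y)=j!\sum_{l=0}^jF^{(l)}(x)\frac{(\ii y)^l}{l!}.
\]
This function is locally Lipschitz, vanishes on $X$, and is $O(|\zeta|^j)$ at infinity. Also $\db T=\frac12F^{(j+1)}(x)(\ii y)^j$ for $x\in I$, and $\db T=0$ for $x\notin I$.

Let $D=\{|T|>ke^{ju}\}$. Since $j<m$, the closure of $D$ misses $X$. If $x\in I$ and $|y|\ge k$, then $|T|\le k|y|^j$, so such points are not in $D$. Therefore the function $a=1_D\,\db T/T$ is bounded by $1/(2k)$ and is supported in a rectangle of area $2k$. Its Cauchy transform $S$ is continuous and satisfies $\db S=a$. The integral of $1/|\zeta|$ over a set of area $2k$ is at most $2\sqrt{2\pi k}$, so $|S|\le1$.

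Thus $Te^{-S}$ is holomorphic in $D$. The function $\log|Te^{-S}|-ju$ is subharmonic and bounded above in $D$, and it is at most $\log k+1$ at the finite boundary points. By the extended maximum principle, $|T|\le e^2ke^{ju}$ in $D$, and hence everywhere. In particular $|T(z)|\le e^{2+b}k|\im z|^j$. It remains to note that, for $s=\re z$,
\[
Q(s,z)=k(k-1)\frac{T(z)}{(z-s)^k}+k\,\frac{F^{(k-1)}(s)}{z-s}.
\]
\bx

Put $a_j=x_{jm}$. We call the intervals $B_j=[a_j,a_{j+1}]$ {\it blocks}. If $B_j$ has three blocks on each side, we write $B_j^*=[a_{j-3},a_{j+4}]$ and $H_j=|B_j^*|$. The next lemma removes the factor $k^3$ at points far from a block.

\begin{lemma}\label{FAR}
If $\dist(z,B_j)\ge16H_j$, then $\|Q(\cdot,z)\|_{L_p(B_j)}\le C\|g\|_{L_p(B_j^*)}$.
\end{lemma}

\pf Write $H=H_j$ and $\|g\|=\|g\|_{L_p(B^*_j)}$, and let $k\ge1$.

{\it Step 1.} We claim that
\begin{equation}\label{POLY}
|Q(s,z)|\le Ck^3H^{-1/p}\|g\|\quad\text{if } s\in[a_{j-1},a_{j+2}]\text{ and }\dist(z,B_j^*)\ge H .
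\end{equation}
For $\re z\notin[a_{j-2},a_{j+3}]$ this follows from \eqref{HALF}, with zeros taken in $B_{j-2}$ or $B_{j+2}$. Otherwise $|\im z|\ge H$, and we can choose $m$ disjoint pairs $t_-<\re z<t_+$ of points of $X\cap B_j^*$.

For each pair the triangle with vertices $t_-,t_+,z$ is acute. Let $e_\pm(\zeta)=(\bar\zeta-t_\pm)/(\zeta-t_\pm)$. The points $1,e_-(z),e_+(z)$ cut the unit circle into arcs equal to twice the angles of this triangle. Hence there are $r_0,r_-,r_+>0$ with sum $2$ such that $r_0+\sum_\pm r_\pm\overline{e_\pm(z)}=0$. Put
\[
R(\zeta)=-\sum_\pm\frac{r_\pm\overline{e_\pm(z)}}{\zeta-t_\pm},\qquad\text{so that}\qquad 2\ii yR(\zeta)=r_0+\sum_\pm r_\pm\overline{e_\pm(z)}\,e_\pm(\zeta).
\]
Then $|yR(\zeta)|\le1$, with equality at $z$. The mean of the $m$ functions $-\log|R|$ is a barrier for $X\cap B^*_j$, and it equals $\log|\im z|$ at $z$. Lemma \ref{BAR}, applied on $B_j^*$, gives \eqref{POLY}.

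{\it Step 2.} Let $\Psi(\zeta)$ be the function $x\mapsto Q(x,x+\zeta)$ on $B_j$. We claim that
\begin{equation}\label{KAP}
\|\Psi(\zeta)\|_{L_p(B_j)}\le C\kappa^{-6}\|g\|\quad\text{if }|\zeta|=4H\text{ and }\kappa=|\re\zeta|/|\zeta|>0 .
\end{equation}
By symmetry we may take $\re\zeta<0$. Let $\delta=2\kappa H$, $\alpha=k\kappa/(8H)$, and
\[
Z(s)=\frac k{2H}\int_{a_{j-3}}^se^{-\alpha(s-t)}|g(t)|\,dt,\qquad s\in B_j^* .
\]
By the inequalities of Young and H\"older, $\|Z\|_{L_p}\le4\|g\|/\kappa$ and $\|Z\|_{L_\infty}\le4\alpha^{1/p}\|g\|/\kappa$.

Fix $x\in B_j$, and put $z=x+\zeta$ and $r(t)=|z-t|$. On $[x-\delta,x]$ we have $2H\le r\le4H$ and $r'/r\ge\kappa/(8H)$. Therefore
\[
(r(t)/r(s))^k\le e^{-\alpha(s-t)}\qquad(x-\delta\le t\le s\le x).
\]
Fix points $t_1<\dots<t_k$ of $X\cap B_{j-1}$. If $x-\delta\le t_1$, then \eqref{QV} gives
\[
|Q(x,z)|\le Z(x)+e^{-\alpha(x-t_k)}\|Z\|_{L_\infty}.
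\]
If $x-\delta>t_1$, then \eqref{ODE} with $s=x-\delta$ and \eqref{POLY} give
\[
|Q(x,z)|\le Z(x)+Ck^3e^{-k\kappa^2/4}H^{-1/p}\|g\| .
\]
Taking $L_p$-norms in $x$ and using $k^3e^{-k\kappa^2/4}\le C\kappa^{-6}$, we obtain \eqref{KAP}.

{\it Step 3.} The function $\Psi$ is a polynomial in $1/\zeta$ with coefficients in $L_p(B_j)$. So $\log\|\Psi\|_{L_p(B_j)}$ is subharmonic in $1/\zeta$. Since $\log(1/\kappa)$ is integrable on the circle, \eqref{KAP} and the Poisson formula give $\|\Psi(\zeta)\|_{L_p(B_j)}\le C\|g\|$ for $|\zeta|=8H$. By Cauchy's estimates for the coefficients,
\[
\frac{k!}{(k-l)!}\,\|F^{(k-l)}\|_{L_p(B_j)}\le C(8H)^l\|g\| .
\]
Inserting this in the definition of $Q$ proves the lemma.\bx

\subsection{Analytic multipliers.}

\begin{lemma}\label{RECT}
Let $U_j=\{a_{j-3}<x<a_{j+4},\ |y|<16H_j\}$. If $\psi$ is holomorphic in $U_j$, then
\[
\|(\psi F)^{(k)}\|_{L_p(B_j)}\le C\Big(\sup_{U_j}|\psi|+\int_{U_j}|\psi''|\,dA\Big)\|g\|_{L_p(B_j^*)} .
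\]
\end{lemma}

\pf For $z$ outside the closure of $U=U_j$ we have
\begin{equation}\label{KR}
\|G_z^{(k)}\|_{L_p(B_j)}\le C\|g\|_{L_p(B_j^*)}/\dist(z,U).
\end{equation}
This follows from Lemma \ref{FAR} if $|\im z|\ge16H_j$, and from \eqref{HALF} otherwise.

Move the center of $U$ to $0$. Replacing $\psi$ by its dilates, we may assume that it is holomorphic near the closure of $U$. Let $\rho$ be the Minkowski functional of $U$ and $z^*=z/\rho(z)^2$. The shape of $U$ is fixed, so $z\mapsto z^*$ is bi-Lipschitz on $\{1\le\rho\le2\}$ with absolute constants, and $|z-z^*|\le C\dist(z,U)$ there. Let $\chi$ be a fixed smooth function equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. Extend $\psi$ outside $U$ by
\[
\Psi(z)=\chi(\rho(z))\big(\psi(z^*)+\psi'(z^*)(z-z^*)\big).
\]
The $\db$-derivative of the second factor is $\psi''(z^*)(z-z^*)\db z^*$. Where $\chi'\ne0$ we have $|\psi'(z^*)|\le C\sup_U|\psi|/H_j$. Hence, on $\{1<\rho<2\}$,
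\[
|\db\Psi(z)|\le C\dist(z,U)\big(|\psi''(z^*)|+H_j^{-2}\sup\nolimits_U|\psi|\big).
\]
Now use \eqref{KR} and $(\bigstar3)$.\bx

In the next three lemmas we make the following

\begin{assumption}\label{AS}
The number $m$ exceeds a large absolute constant, $I=[0,1]$, and every closed interval of length $2\eta$, where $\eta=m^{-10}$, contains fewer than $m$ points of $X$.
\end{assumption}

Let $\Sigma$ be the strip $\{|y|<4m\}$.

\begin{lemma}\label{TINY}
If $\psi$ is holomorphic and $|\psi|\le\ve$ in $\Sigma\cap\{x<a_{j+2}\}$, then $[\psi]_{[0,a_j]}\le m^C\ve$.
\end{lemma}

\pf Apply Cauchy's formula to the rectangle $-3m<x<a_{j+1}+\eta$, $|y|<3m$. On its right side use \eqref{HALF}, with zeros in $B_j$ and $d\ge\eta$. On the other sides use \eqref{TRIV}.\bx

The next lemma gives an approximate switch of bounded norm.

\begin{lemma}\label{MID}
Let $q\ge1$, and let $[a',b']$ be a union of $q+15$ consecutive blocks, with three more blocks on each side. There is a real $\phi_0\in C^\infty(\R)$ such that
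\[
[\phi_0]_{[a',b']}\le C,\qquad[\phi_0]_{[0,a']}+[1-\phi_0]_{[b',1]}\le m^C\exp(-ce^{cq}).
\]
\end{lemma}

\pf On $\C\setminus\{\ii y:|y|\ge1\}$ consider the odd function $W(z)=\int_1^2\arctan(z/t)\,dt$. We have
\[
W''(z)=\frac{-3z}{(z^2+1)(z^2+4)},\qquad\im W(z)=\frac12\int_1^2\log\Big|\frac{z+\ii t}{z-\ii t}\Big|\,dt .
\]
Hence $W''\in L_1(\C)$ and $|\im W(z)|\le C|\im z|/(1+|z|^2)$. For $x>0$ we have $\cot(2\re\arctan\zeta)=(1-|\zeta|^2)/(2x)$. It follows that
\begin{equation}\label{MON}
\re W(z)\ge W(t)\quad\text{if }\re z\ge t>0 .
\end{equation}

Let $a'=a_r$, $a=a_{r+2}$ and $b=a_{r+q+13}$. For $r+8\le j\le r+q+7$ put $D_j=[a_{j-6},a_{j+6}]\subset[a,b]$ and $y_j=16|D_j|$. Let $\Omega_0$ be the plane with the slits $\{a_j+\ii y:|y|\ge y_j\}$ removed. If $a_j$ is interior to $B_l^*$, then $B_l^*\subset D_j$. Thus $\Omega_0$ contains all the rectangles $U_l$. On $\Omega_0$ define
\[
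w(z)=\frac1{C_1}\sum_jW\Big(\frac{z-a_j}{y_j}\Big).
\]
The $D_j$ overlap with bounded multiplicity, so
\[
C_1|\im w(\zeta)|\le C\sum_j\frac{y_j|y|}{y_j^2+|\zeta-a_j|^2}\le C\sum_j\int_{D_j}\frac{|y|\,dt}{|\zeta-t|^2}\le C .
\]
We fix $C_1$ so that $|\im w|\le1$. In the upper half-plane $\im w$ is the Green potential of a positive measure of mass at most $Cq$. Its Dirichlet integral is $2\pi$ times its integral against that measure, hence at most $Cq$. Together with $W''\in L_1(\C)$ this gives
\[
\int_{\Omega_0}(|w'|^2+|w''|)\,dA\le Cq .
\]
Each term of the sum defining $C_1w$ increases by at least $W(1/32)$ on $[a,b]$, so $w(b)-w(a)\ge cq$.

Consider the uniformly bounded functions $\Phi_1(w-s)$, with $s$ in the middle third of $[w(a),w(b)]$. The integrals of $|\Phi_1'|$ and $|\Phi_1''|$ over horizontal lines in $\{|\im w|\le1\}$ are bounded. By Fubini's theorem the mean over $s$ of $\int_{\Omega_0}|(\Phi_1(w-s))''|\,dA$ is at most $C$. Let $\phi_0=\Phi_1(w-s)$, where $s$ is chosen so that this integral is at most $C$. Summing the estimates of Lemma \ref{RECT} over the blocks, we get $[\phi_0]_{[a',b']}\le C$.

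By \eqref{MON}, $\re w\le w(a)$ for $x\le a$ and $\re w\ge w(b)$ for $x\ge b$. By $(\bigstar4)$, the functions $\phi_0$ and $1-\phi_0$ are $O(\exp(-ce^{cq}))$ in these two half-planes, respectively. Lemma \ref{TINY} finishes the proof.\bx

The constant $4/\pi^2$ comes from the following lemma.

\begin{lemma}\label{DOM}
Let $Y\subset X\cap[\eta,1-\eta]$ have $n'$ points, $5m\le n'\le m\log m$, and let $a=\min Y$, $b=\max Y$. There are a domain $\Omega\subset\Sigma$, containing $\R$ and $\Sigma\cap\{x\notin[a,b]\}$, and a holomorphic function $w$ on $\Omega$, real on $\R$, such that:

{\rm(i)} $|\im w|<\pi/2$ and $\cos(\im w)\ge1/\log m$;

{\rm(ii)} $\re w\le0$ for $x<a$, and $\re w\ge\pi^2n'/(2m)-C$ for $x>b$;

{\rm(iii)} $[\psi]\le m^C\sup_\Omega|\psi|$ for every holomorphic function $\psi$ on $\Omega$.
\end{lemma}

\pf {\it Step 1: an equilibrium measure.} Put
\[
M=m\Big(1+\frac1{\log m}\Big),\qquad P(\zeta)=\sum_{t\in Y}\log|\zeta-t|-M\log|y| .
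\]
The weight $e^{-P}$ extends continuously by zero to $\R$, and $|\zeta|^{n'-M-1}e^{-P}\to0$ at infinity. So the basic theorem on equilibrium measures in an external field \cite[Theorem I.1.3]{ST} applies. It gives a unique equilibrium measure $\sigma$ of mass $n'-M-1$, with compact support $S\subset\C\setminus\R$, and a constant $c_*$ such that
\[
v=P-U-c_*,\qquad\text{where }U(\zeta)=\int\log|\zeta-\xi|\,d\sigma(\xi),
\]
satisfies $v\ge0$ quasi-everywhere and $v\le0$ on $S$. Off $\R$ the function $v$ is the limit of its averages over small discs. Therefore $v\ge0$ on $\C\setminus\R$ and $v=0$ on $S$. By uniqueness $\sigma$ is symmetric with respect to $\R$. Let $S^+=S\cap\{y>0\}$.

For $z\in S^+$, the mean of $v$ over any circle $|\zeta-z|=r$ is at least $v(z)$. By Jensen's formula,
\begin{equation}\label{JEN}
\int_0^r\sigma(\{|\zeta-z|<t\})\,\frac{dt}t\le\frac1{2\pi}\int_0^{2\pi}P(z+re^{\ii\theta})\,d\theta-P(z).
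\end{equation}
As $r\to0$, the right side is $(1+o(1))Mr^2/(4(\im z)^2)$, uniformly on $S^+$. Hence $\sigma$ has a bounded density. At Lebesgue points this density is at most $M/(2\pi y^2)$. Consequently $U\in C^1(\C)$, and
\begin{equation}\label{AREA}
\int_{S^+}\frac{dA}{y^2}\ge\frac{\pi(n'-M-1)}M .
\end{equation}
Now suppose that $\im z<\eta$, and take $r=\eta$ in \eqref{JEN}. The mean of $\log|y|$ over the circle is $\log(\eta/2)$, and fewer than $m$ points of $Y$ lie inside it. Since the right side of \eqref{JEN} is nonnegative, $m\log(\eta/\im z)\ge M\log(\eta/(2\im z))$. Thus $\eta/\im z\le2^{1+\log m}$, and
\begin{equation}\label{LOW}
\im z\ge\eta/(2m)\quad\text{on }S^+ .
\end{equation}

Let
\[
u=v+M\log|y|=\sum_{t\in Y}\log|\zeta-t|-U-c_* .
\]
Then $u=(M+1)\log|\zeta|+O(1)$ at infinity, and $u/M$ is a barrier for $X$. In the half-plane $x>b$ the minimum principle gives $u\ge M\log|\zeta-b|>M\log|y|$. The half-plane $x<a$ is similar. Hence $S\subset\{a\le x\le b\}$.

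{\it Step 2: a gradient bound.} The function $h=u_x-\ii u_y$ is continuous on $\C\setminus Y$ and holomorphic off $S\cup Y$. It is real on $\R\setminus Y$, has simple poles with residue $1$ on $Y$, and equals $(M+1)/\zeta+O(|\zeta|^{-2})$ at infinity. On $S^+$ we have $\nabla v=0$, that is, $h=-\ii M/y$.

Let $D=\{y>0\}\setminus S^+$. Every component of $D$ has boundary points in $S^+$, so the maximum principle gives $\im h<0$ in $D$. The function $\im((M+1)/h)-y$ is therefore harmonic in $D$. It is bounded at infinity, equals $y/M$ on $S^+$, and has nonnegative lower limits on $\R$. So it is nonnegative, and $|\nabla u|=|h|\le(M+1)/y$ for $y>0$. Thus
\begin{equation}\label{GRAD}
v_y\le1/y,\qquad|\nabla v|\le(2M+1)/y\qquad(y>0).
\end{equation}

{\it Step 3: the domain.} Let
\[
\theta(x)=\min\big\{4m,\ \inf\{y:x+\ii y\in S^+\}\big\},\qquad\Omega=\{|y|<\theta(x)\}.
\]
The function $\theta$ is lower semicontinuous and at least $\eta/(2m)$, so $\Omega$ is a simply connected domain. Every $z_1\in\Sigma\setminus\Omega$ with $\im z_1>0$ lies on a vertical ray going up from a point of $S^+$. By \eqref{LOW} and \eqref{GRAD}, $v(z_1)\le\log(8m^2/\eta)$. By \eqref{GRAD} again, and by symmetry, $v(z)\le C\log m$ whenever $\dist(z,\Sigma\setminus\Omega)\le\eta/m^2$. For such $z$ we have $\re z\in I$ and $|\im z|\ge\eta/(4m)$. Lemma \ref{BAR} then gives
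\[
\|G_z^{(k)}\|_{L_p(I)}\le m^C\|g\|_{L_p(I)} .
\]
By \eqref{TRIV} the same bound holds for $|z|\ge3m$. Choose a smooth function $\chi$ with compact support in $\Omega\cap\{|z|<4m\}$ and $|\nabla\chi|\le m^C$, which equals $1$ at all points of $\Omega$ outside these two sets. Then $(\bigstar3)$ with $\Psi=\chi\psi$ proves (iii).

Let $w_0$ map $\Omega$ conformally onto $\{|\im w|<\pi/2\}$, and map $\R$ increasingly onto $\R$. The vertical cross-cut of $\Omega$ at $x$ has length $2\theta(x)$. Ahlfors' distortion theorem \cite[Ch. IV, \S4]{Ne} states that if $\Lambda=\int_a^bdx/(2\theta(x))>2$, then
\[
\inf_{\Omega\cap\{x=b\}}\re w_0-\sup_{\Omega\cap\{x=a\}}\re w_0\ge\pi\Lambda-4\pi .
\]
Since $S^+\subset\{y\ge\theta(x)\}$, inequality \eqref{AREA} gives $2\Lambda\ge\pi(n'-M-1)/M>4$. Add a real constant to $w_0$ so that the above supremum is $0$. The part of $\Omega$ to the left (right) of a cross-cut is mapped to the left (right) of its image. Hence $w=(1-1/\log m)w_0$ satisfies (i) and (ii); here we use $n'\le m\log m$.\bx

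\section{The sufficiency part of the $N$-point criterion: proofs.}

\subsection{Proof of the Main Lemma.}

By Lemma \ref{CRUDE} we may assume that $m$ is large. We normalize $|I|=1$, and keep $\eta=m^{-10}$.
\smallskip

{\sc Case 1.} {\it Some interval of length $2\eta$ contains $m$ points of $X$.} We show that there is a switch with $[\phi]\le C$, whatever $n$ is. After a translation and, if necessary, a reflection, these points lie in $[0,2\eta]$, the first of them is $0$, and $[0,1/3]\subset I$. The function $\psi(z)=\Phi_1(\frac14\log(m^5z))$ is bounded and holomorphic off $(-\infty,0]$, and it tends to $1$ at infinity. By Cauchy's formula and $(\bigstar4)$,
\[
\psi(x)=1+\frac1\pi\int_{-\infty}^0\frac{\im\psi(t+\ii0)}{t-x}\,dt,\qquad\int_{-\infty}^0|\im\psi(t+\ii0)|\,\frac{dt}{|t|}\le C .
\]
So \eqref{HALF}, with $d=|t|$, gives $[\psi]_{[2\eta,1/3]}\le C$.

By $(\bigstar4)$, $\psi$ is $O(\exp(-cm^{5/4}))$ for $|z|\le9\eta$, and $1-\psi$ has the same bound for $|z|\ge1/10$. Apply Lemma \ref{CRUDE} to $\psi$ with $J=[4\eta,8\eta]$, $B=[0,8\eta]$, and to $1-\psi$ with $J=[1/6,1/3]$, $B=[0,1/3]$. This turns $\psi$ into a switch at the cost of $C^m\exp(-cm^{5/4})\le C$.
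\smallskip

{\sc Case 2.} {\it Assumption \ref{AS} holds.} We first prove (a). Let $K$ be a large absolute constant, to be fixed below, and put
\[
\ell=\Big\lceil\frac2{\pi^2}(\log m+\log\log m)+K\Big\rceil,\qquad q=\lceil K\log\log m\rceil .
\]
Since $A_m$ is monotone, it suffices to treat $n=(2\ell+q+19)m$. This number is at most $\nu(m)$ when $C_0$ is large enough. Let $a'=a_{\ell+2}$ and $b'=a_{\ell+q+17}$, so that each of $[0,a']$ and $[b',1]$ consists of $\ell+2$ blocks.

Apply Lemma \ref{DOM} to $Y=X\cap[a_1,a_\ell]$, and let
\[
\psi=\Phi_{\log m}(w-\log m-K).
\]
For large $K$ we have $\re w\ge\log m+\log\log m+2K$ on $\Sigma\cap\{x>a_\ell\}$. By $(\bigstar4)$ with $\beta=1$, we get $|\psi|\le Cm^2$ on $\Omega$, and
\[
|\psi|\le Cm^2\exp(-e^Km/2)\ \ (x<a_1),\qquad|1-\psi|\le Cm^{2-e^K/2}\ \ (x>a_\ell).
\]
Let $\chi$ be given by Lemma \ref{CRUDE}, with $B=B_0$ and $J$ the left half of $B_0$. Put $\phi_L=\chi\psi$. This function vanishes for $x\le0$. By Lemmas \ref{CRUDE}, \ref{DOM} and \ref{TINY}, there is an absolute constant $C_1$ such that, for all large $K$,
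\[
[\phi_L]+1\le m^{C_1},\qquad[1-\phi_L]_{[a',1]}\le m^{-1}.
\]
In the same way we construct $\phi_R$, equal to $1$ for $x\ge1$, with $[\phi_R]\le m^{C_1}$ and $[\phi_R]_{[0,b']}\le m^{-1}$. We fix $K$ so large that, in addition, the function $\phi_0$ of Lemma \ref{MID} satisfies
\[
[\phi_0]_{[0,a']}+[1-\phi_0]_{[b',1]}\le m^{-C_1-1}.
\]
In particular, $[\phi_0]\le C$. By $(\bigstar1)$,
\[
[(1-\phi_L)\phi_0]\le[\phi_0]_{[0,a']}\,[1-\phi_L]+[1-\phi_L]_{[a',1]}\,[\phi_0]\le C/m ,
\]
and likewise $[\phi_R(1-\phi_0)]\le C/m$. So the function $\vartheta=(1-\phi_L)\phi_0+\phi_R(1-\phi_0)$ satisfies $[\vartheta]\le1/2$. Then $|\vartheta|\le1/2$ on $I$, and the identity $F/(1-\vartheta)=F+\vartheta F/(1-\vartheta)$ shows that $[1/(1-\vartheta)]\le2$. On $I$ define
\[
\phi=\frac{\phi_L\phi_0}{1-\vartheta}=\frac{\phi_L\phi_0}{\phi_L\phi_0+(1-\phi_R)(1-\phi_0)} .
\]
Then $\phi$ vanishes to infinite order at $0$, and $1-\phi$ vanishes to infinite order at $1$. So $\phi$ extends to a switch, and $[\phi]\le2([\phi_0]+C/m)\le C$. This proves (a).

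We turn to (b). By monotonicity we may assume that $n\le m\log m$. Let $T=\pi^2n/(4m)-C_2$, where $C_2$ is a large absolute constant. If $e^T\le8\log m$, then (b) follows from $A_m(n)\le C^m$.

Otherwise $n\ge10m$, and we apply Lemma \ref{DOM} to $Y=\{x_m,\dots,x_{n-m}\}$. For large $C_2$ we have $\re w\ge2T$ to the right of $Y$. Let $\beta=1+Kme^{-T}$ and $\psi=\Phi_{\beta\log m}(w-T)$. By $(\bigstar4)$ and Lemma \ref{DOM}, $[\psi]\le m^{C\beta}$. Since $\cosh T\ge4\log m$, the function $\psi$ to the left of $Y$, and the function $1-\psi$ to the right of $Y$, are bounded by
\[
C\exp(-\tfrac12\beta\cosh T)\le Ce^{-Km/4}.
\]
For large $K$, Lemma \ref{CRUDE} on the outer halves of $[x_0,x_m]$ and $[x_{n-m},x_n]$ turns $\psi$ into a switch with norm at most $m^{C\beta}$. This proves (b).\bx

\subsection{Gluing local extensions.}

Now $X=\{x_0<\dots<x_n\}$ is any finite set, the $I_i$ are its windows, and $f:X\to\R$.

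\begin{proposition}\label{GLUE}
Let $\max\{1,m-1\}\le\mu<N$ and $A=2A_m(\mu)$. Let $F_i\in W^m_p(I_i)$ agree with $f$ on $X\cap I_i$, $-N\le i\le n$. Then there is $F\in W^m_p(\R)$ with $F|_X=f$ such that
\[
\|F^{(k)}\|_{L_p(\R)}\le\gamma\,\Big(\frac1N\sum_i\|F_i^{(k)}\|^p_{L_p(I_i)}\Big)^{1/p},\qquad k=0,\dots,m .
\]
One can take $\gamma=3AN/(N-\mu)$. If $K=\lfloor N/\mu\rfloor>2A+2$, one can also take $\gamma=(K+1)/(K-2A-2)$.
\end{proposition}

\pf For $j\in\Z$ let $T_j=[x_j,x_{j+\mu}]\cap\R$. Put $\phi_j\equiv1$ if $j<0$, and $\phi_j\equiv0$ if $j\ge0$ and $j+\mu>n$. For the remaining $j$ let $\phi_j$ be a switch for $X\cap T_j$ with $[\phi_j]\le A$. In all cases $\phi_j=0$ to the left of $x_j$ and $\phi_j=1$ to the right of $x_{j+\mu}$. Moreover,
\begin{equation}\label{SW}
\|(\phi_jG)^{(k)}\|_{L_p(T_j)}\le A\|G^{(k)}\|_{L_p(T_j)}\quad\text{if }G=0\text{ on }X\cap T_j .
\end{equation}
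We use two partitions of unity $\{\psi_i\}$. In both, $\psi_i$ is smooth and vanishes off $I_i$, so $\sum\psi_iF_i$ lies in $W^m_p(\R)$ and extends $f$.

Let $d=N-\mu$, fix a residue $r$ modulo $d$, and put $\psi_i=\phi_i-\phi_{i+d}$ for $i\equiv r$. On a gap $(x_j,x_{j+1})$,
\[
\sum_{i\equiv r}\psi_iF_i=F_{i_0}+\sum_{i\equiv r,\ i_0<i\le j}\phi_i\,(F_i-F_{i-d}),
\]
where $i_0$ is the largest $i\equiv r$ with $i+\mu\le j$. The gap lies in $I_{i_0}$. The last sum has at most $N/d$ terms, and for each of them the gap lies in $T_i=I_i\cap I_{i-d}$. By \eqref{SW} and H\"older's inequality, the $k$th derivative of the glued function has $L_p$-norm at most
\[
3A(N/d)^{1-1/p}\Big(\sum_{i\equiv r}\|F_i^{(k)}\|_{L_p(I_i)}^p\Big)^{1/p}.
\]
The mean of these $d$ glued functions satisfies the required inequality with $\gamma=3AN/d$.

For the second value of $\gamma$, let $\theta=A/(A+1)$ and
\[
b_l=\big(1-\theta^{\min\{l,K-l\}}\big)/Z,\qquad0\le l\le K,
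\]
where $Z$ is chosen so that $\sum b_l=1$. Then $b_0=b_K=0$ and $Z\ge K-2A-2$. Since $A(1-\theta)=\theta$, we also have $b_l+A|b_{l+1}-b_l|\le1/Z$. Fix a residue $r$ modulo $\mu$, and for $i\equiv r$ put
\[
\psi_i=\sum_{l=0}^{K-1}(b_{l+1}-b_l)\,\phi_{i+l\mu}.
\]
The intervals $T_j$, $j\equiv r$, tile $\R$, and on $T_j$
\[
\sum_{i\equiv r}\psi_iF_i=\sum_{l=0}^{K-1}b_lF_{j-l\mu}+\phi_j\sum_{l=0}^{K-1}(b_{l+1}-b_l)F_{j-l\mu}.
\]
The last sum vanishes on $X\cap T_j$. By \eqref{SW}, the $k$th derivative of the glued function has $L_p(T_j)$-norm at most $Z^{-1}\sum_l\|F^{(k)}_{j-l\mu}\|_{L_p(T_j)}$. Its $L_p(\R)$-norm is therefore at most
\[
Z^{-1}K^{1-1/p}\Big(\sum_{i\equiv r}\|F_i^{(k)}\|^p_{L_p(I_i)}\Big)^{1/p}.
\]
Taking the mean over $r$ and using $N\le(K+1)\mu$, we get $\gamma=(K+1)/Z$.\bx

\noindent{\it Proof of Theorem \ref{MAIN} and of the upper bound in Theorem \ref{SHARP}.} Choose the $F_i$ so that they almost attain the infima $\omega_i$. Proposition \ref{GLUE} then gives
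\[
\|f\|_{W^m_p(\R)|_X}\le\gamma\,\Wc^{(N)}_{m,p}[f;X].
\]
For $N>\nu$ take $\mu=\nu$, so that $A\le C$ by the Main Lemma. Use the second value of $\gamma$ if $K\ge4A+4$, and the first one otherwise. In both cases $\gamma\le1+C\nu/(N-\nu)$.

For $2\le m\le N\le2\nu$ take $\mu=N-1$. Then $\gamma=6NA_m(N-1)$, and part (b) of the Main Lemma gives the upper bound in Theorem \ref{SHARP}. For $N>2\nu$ that bound follows from \eqref{EQ}.

This settles the case of finite sets. Let $E$ be arbitrary, $p>1$, and $\Wc^{(N)}_{m,p}(f:E)<\infty$. Closed balls of $W^m_p(\R)$ are weak$^*$ compact, and point evaluations are weak$^*$ continuous. Fix $\ve>0$. For finite $X\subset E$, the extensions of $f|_X$ of norm at most $\gamma\,\Wc^{(N)}_{m,p}(f:E)+\ve$ form a compact set, and these sets have the finite intersection property. Any common element extends $f$.\bx

\section{Sharpness of the threshold.}

In this section we prove the lower bound in Theorem \ref{SHARP}. We may assume that $N\le m\log m$, since otherwise it follows from $\gamma_{m,p}(N)\ge1$. The example consists of the values $(-1)^j$ on a fine uniform grid.
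\smallskip

{\it Step 1: small subsets.} Let $S\subset\Z$, $\#S\le N+1$, and $r=m/\pi$. For $s\in S$ put
\[
L_s(z)=\frac{4r^2}{4r^2+(z-s)^2}\prod_{t\in S\setminus\{s\}}\frac{\tanh(\pi(z-t)/(4r))}{\tanh(\pi(s-t)/(4r))} .
\]
Then $L_s(s)=1$, and $L_s=0$ on the rest of $S$. The numerators in the product are bounded by $1$ in the strip $|\im z|\le r$. Recall that $\log\coth u$ decreases, is at least $2e^{-2u}$, and has integral $\pi^2/8$ over $(0,\infty)$. Hence
\[
\sum_{t\in S\setminus\{s\}}\log\coth\frac{\pi|s-t|}{4r}\le2\int_0^{(N+1)/2}\log\coth\frac{\pi^2t}{4m}\,dt\le m-\varkappa,\qquad\varkappa=\frac{8m}{\pi^2}\,e^{-\pi^2(N+1)/(4m)} .
\]
By Cauchy's estimates,
\[
|L_s^{(k)}(x)|\le\frac{C\,k!\,r^{-k}e^{m-\varkappa}}{1+(x-s)^2/r^2}.
\]
So $G_S=\sum_{s\in S}(-1)^sL_s$ belongs to $W^m_p(\R)$ and equals $(-1)^j$ on $S$. By Stirling's formula,
\begin{equation}\label{LOC}
\|G_S^{(m)}\|_{L_p(\R)}\le CNm^{3/2}\pi^me^{-\varkappa}.
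\end{equation}

{\it Step 2: the whole grid.} Let $G\in W^m_p(\R)$ satisfy $G(j)=(-1)^j$ for $0\le j\le n$, where $n$ is large compared with $m$ and $N$. Let $\mathcal B$ be the cardinal B-spline with support $[0,m]$ and integral $1$. Then
\[
\int G^{(m)}(t)\,\mathcal B(t-j)\,dt=(-1)^{j+m}2^m,\qquad0\le j\le n-m .
\]
By Poisson's summation formula,
\[
\Big|\sum_{j\in\Z}(-1)^j\mathcal B(t-j)\Big|\le\sum_{l\ \mathrm{odd}}\Big|\frac2{\pi l}\Big|^m\le3\Big(\frac2\pi\Big)^m .
\]
Let $c_j=\max\{0,1-|2j/(n-m)-1|\}$ and $\varphi(t)=\sum_j(-1)^jc_j\mathcal B(t-j)$. This function is supported in $[0,n]$. Since $|c_{j+1}-c_j|\le2/(n-m)$, for large $n$ we have $|\varphi|\le4(2/\pi)^m$. Also $|\int G^{(m)}\varphi|=2^m\sum c_j\ge2^mn/3$. H\"older's inequality gives
\begin{equation}\label{GLOB}
\|G^{(m)}\|_{L_p(\R)}\ge\pi^mn^{1/p}/12 .
\end{equation}

{\it Step 3: scaling.} Fix such an $n>N$, and let $E=\{0,\delta,\dots,n\delta\}$ and $f(j\delta)=(-1)^j$. By \eqref{GLOB},
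\[
\|f\|_{W^m_p(\R)|_E}\ge\lambda_m\delta^{1/p-m}\pi^mn^{1/p}/12 .
\]
As $\delta\to0$, the derivative of order $m$ dominates the norm of each of the finitely many functions $G_S(\cdot/\delta)$, $S\subset\{0,\dots,n\}$. By \eqref{LOC}, for small $\delta$ the trace norm of $f$ on every subset of $E$ with at most $N+1$ points is at most
\[
C\lambda_m\delta^{1/p-m}Nm^{3/2}\pi^me^{-\varkappa}.
\]
This bounds every $\omega_i$ for every $X\subset E$, and $X$ has at most $2n$ windows. Therefore $\gamma_{m,p}(N)\ge c\,e^\varkappa/(Nm^{3/2})$, which completes the proof of Theorem \ref{SHARP}.\bx

\noindent{\it Proof of Corollary \ref{FP}.} Each $\omega_i$ is at most the trace norm of $f$ on the set $X\cap I_i$, which has at most $N+1$ points. This gives the upper bounds. The lower bound holds because Step 3 estimates the trace norm on all subsets of this size.\bx

\noindent{\it Further remarks and comments.}
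\smallskip

$(\bigstar1)$ The norm used in \cite{Sh1} is $\sum_k\|F^{(k)}\|_{L_p(\R)}$. By H\"older's inequality it equals the infimum of our norms over the weights $\lambda_k=\theta_k^{1/p-1}$, where $\theta_k>0$ and $\sum\theta_k=1$. So \eqref{EQ} holds for that norm with the same constants, once $\Wc^{(N)}_{m,p}$ is replaced by its infimum over these weights.
\smallskip

$(\bigstar2)$ Proposition \ref{GLUE} treats each derivative separately. Hence Theorems \ref{MAIN} and \ref{SHARP} also hold for the seminorm $\|F^{(m)}\|_{L_p(\R)}$; in the compactness argument one works with sets $X$ containing $m$ fixed points of $E$. In this setting, for $N=m$ and a bounded window, $\omega_i$ is exactly a multiple of $|\Delta^mf[x_i,\dots,x_{i+m}]|$.
\smallskip

$(\bigstar3)$ In general the $\omega_i$ are given by convex minimization problems with at most $N+1$ constraints, rather than by a closed formula like \eqref{SH}. For $p=2$ each $\omega_i^2$ is a quadratic form in the data. We do not prove that the rate $1/N$ in \eqref{EQ} is optimal for fixed $m$, and a factor $\log m$ separates the two sides in Theorem \ref{SHARP}.

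\end{document}
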